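# Exact Malliavin regularity of local times and self-intersection local times of Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $\mathbb R^d$-valued Gaussian field with indices $H_1,\dots,H_N$, and put $Q=\sum 1/H_j$. Chen, Wu and Xiao proved that the local time at level $0$ lies in $\mathbb D^{1,2}$ if and only if $Q>d+2$. Under their hypotheses we show that, at every level, the Wiener chaoses of order at least $M$ have total squared norm comparable to $M^{-(Q-d)/2}$. Under sectorial local nondeterminism we show, for every $1<p<\infty$, that the local time lies in $\mathbb D^{\alpha,p}$ if and only if $\alpha<(Q-d)/2$. We also find necessary and sufficient conditions for existence and smoothness of self-intersection local times on any two rectangles, which solves a problem posed by these authors. The components of $X$ need not be independent or identically distributed.

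## 1. Introduction

### 1.1 Setting

Rectangles are compact, have sides parallel to the axes, and have nonempty interior. Let $X$ be a continuous centered $\mathbb R^d$-valued Gaussian field on a rectangle $T\subset[0,\infty)^N$. Fix $H\in(0,1)^N$ and $a\in(0,1]^d$ with $\max_i a_i=1$. Put
$$\rho(s,t)=\max_j|s_j-t_j|^{H_j},\qquad Q=\sum_j\frac1{H_j},\qquad \Lambda(r)=\operatorname{diag}(r^{2a_1},\dots,r^{2a_d}),\qquad D=\sum_i a_i .$$
The exponents $a_i$ allow the components to have different roughness. In the standard case all $a_i=1$, so that $\Lambda(r)=r^2\,\mathrm{Id}$ and $D=d$.

For a finite, possibly empty, set $P\subset T$ let
$$\delta_j(t,P)=\min_{z\in P\cup\{0\}}|t_j-z_j|,\qquad \tau(t,P)=\max_j\delta_j(t,P)^{H_j},\qquad \tau^*(t,P)=\min_{z\in P\cup\{0\}}\rho(t,z).$$
Note that $\tau\le\tau^*$. Our hypotheses are the following inequalities between symmetric matrices.

* **(Inc)** $\operatorname{Cov}(X(s)-X(t))\le C\Lambda(\rho(s,t))$ for $s,t\in T$.
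* **(LND$_n$)** $\operatorname{Cov}(X(t)\mid X(z),z\in P)\ge c\Lambda(\tau(t,P))$ for $t\in T$ and $\#P\le n$.
* **(SLND$_n$)** The same as (LND$_n$), with $\tau^*$ in place of $\tau$.

For i.i.d. components and $T=[0,1]^N$, conditions (Inc), (LND$_1$) and (LND$_3$) are exactly (C1), (C2) and (C3) of Chen, Wu and Xiao [4].

Fractional Brownian sheets satisfy (Inc) and every (LND$_n$) away from the coordinate hyperplanes [17]. One- and multiparameter fractional Brownian motions satisfy (Inc) and every (SLND$_n$) [15]. So do the solutions of the linear stochastic heat equations studied in [11], away from time $0$.

Let $p_\eta$ be the $N(0,\eta\,\mathrm{Id})$ density on $\mathbb R^d$. The local time at $x\in\mathbb R^d$ and the self-intersection local time on rectangles $I,J\subset T$ are
$$L(x)=\lim_{\eta\to0}\int_Tp_\eta(X(t)-x)\,dt,\qquad L_S(I,J)=\lim_{\eta\to0}\int_{I\times J}p_\eta(X(s)-X(t))\,ds\,dt .$$
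We say that they *exist* if the limits exist in $L^2$.

Let $\mathcal H$ be the real Gaussian Hilbert space spanned by $X$, and let $\Pi_k$ be the projection onto the $k$-th Wiener chaos. Put $S_r=\sum_k e^{-r(1+k)}\Pi_k$. This is $e^{-r}$ times the Ornstein–Uhlenbeck semigroup, so it has norm at most $e^{-r}$ on every $L^p$ (see [13]). Write $-A$ for its generator. Watanabe's Sobolev spaces are, for $\alpha>0$ and $1<p<\infty$,
$$\mathbb D^{\alpha,p}=A^{-\alpha/2}L^p,\qquad A^{-\gamma}=\frac1{\Gamma(\gamma)}\int_0^\infty r^{\gamma-1}S_r\,dr .$$
The Meyer–Watanabe space $D_1$ of [4] is $\mathbb D^{1,2}$. Fix an integer $m>NQ$ and set
$$\Delta_h=(\mathrm{Id}-S_h)^m,\qquad \mathcal T_M(F)=\sum_{k\ge M}\|\Pi_kF\|_2^2 .$$

### 1.2 Previous results

To my knowledge, the best results for this general class of fields are those of [4], which assume i.i.d. components.

* Under (C1) and (C2), $L(x)$ exists if and only if $Q>d$. The condition $Q>d+2$ is sufficient for $L(x)\in\mathbb D^{1,2}$, and it is necessary when $x=0$ (Theorems 2.6 and 2.10 there).
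* Under (C1) and (C3), $L_S(T,T)$ exists if and only if $Q>d$. It lies in $\mathbb D^{1,2}$ if $Q>d+2$, and does not if $Q\le\max\{(d+2)/2,\,2d/3\}$.
* For disjoint $I,J$, the necessary and the sufficient conditions obtained under (C1) and (C3) match only when the rectangles are separated in every coordinate.

Remark 3.7 of [4] asks for a necessary and sufficient condition for $L_S(T,T)\in\mathbb D^{1,2}$, and for the removal of the independence assumption.

More is known for particular processes. Brownian local time lies in $\mathbb D^{\alpha,p}$ for $\alpha<1/2$ and all $p>1$, by Nualart–Vives [14] and Watanabe [16]. There are extensions to smooth semimartingales [1] and to two-parameter martingales [12]. For fractional Brownian sheets and $p=2$, the sufficiency of $\alpha<(Q-d)/2$ is due to Eddahbi et al. [6].

Self-intersection local times were studied in the $\mathbb D^{\alpha,2}$ scale by Imkeller–Weisz [9] for the Brownian sheet, and by Hu [7] and Hu–Nualart [8] for fractional Brownian motion. Recently Bock and Grothaus [3] characterized $\mathbb D^{\alpha,2}$ through the Bargmann–Segal norm and derived integral criteria for self-intersection local times of Gaussian processes.

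### 1.3 New results

**Theorem 1.** *Assume (Inc) and (LND$_1$), and let $x\in\mathbb R^d$. Then $L(x)$ exists if and only if $Q>D$. In that case put $F=L(x)$ and $\beta=(Q-D)/2$.*

*(a) We have*
$$\mathcal T_M(F)\asymp M^{-\beta}\quad(M\ge1),\qquad\qquad F\in\mathbb D^{\alpha,2}\iff\alpha<\beta. \tag{1}$$

*(b) If (LND$_{n-1}$) holds for an even $n\ge4$, then for all $1<p\le n$*
$$\|\Delta_hF\|_p\asymp h^{\beta/2}\quad(0<h\le1),\qquad\qquad F\in\mathbb D^{\alpha,p}\iff\alpha<\beta. \tag{2}$$

For rectangles $I=\prod I_j$ and $J=\prod J_j$, let $\nu_j=1$ if $I_j\cap J_j$ has positive length, and $\nu_j=2$ otherwise. Put
$$Q'=\sum_j\frac{\nu_j}{H_j},\qquad Q_{I,J}=\begin{cases}Q'&\text{if }I\cap J\ne\emptyset,\\ 2Q&\text{if }I\cap J=\emptyset.\end{cases}$$

**Theorem 2.** *Assume (Inc) and (LND$_3$), and let $I,J\subset T$ be rectangles. Then $L_S(I,J)$ exists if and only if $D<Q_{I,J}$. In that case put $F=L_S(I,J)$ and $\beta=Q-D/2$.*

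*(a) The conclusions (1) hold.*

*(b) If (SLND$_{2n-1}$) holds for an even $n\ge4$, then (2) holds for all $1<p\le n$.*

Taking $\alpha=1$, $p=2$ and $D=d$ closes the gaps left in [4].

**Corollary.** *Under (C1) and (C2), for every $x\in\mathbb R^d$,*
$$L(x)\in D_1\iff Q>d+2 .$$
*Under (C1) and (C3),*
$$L_S(T,T)\in D_1\iff Q>\max\{d,\,(d+2)/2\},$$
*and for any disjoint $I,J$ we have $L_S(I,J)\in D_1$ if and only if $2Q>d+2$.*

Since no independence of components is assumed, the theorems also answer the second question of [4].

Parts (b) appear to be new even for fractional Brownian motion with $H\ne1/2$. If $Hd<1$, they say that for all $1<p<\infty$ its local time is in $\mathbb D^{\alpha,p}$ exactly when $H(d+2\alpha)<1$, and its self-intersection local time exactly when $H(d+2\alpha)<2$. The first half of (2) is a Besov estimate at the critical order. Renormalized self-intersection local times in the range $D\ge Q_{I,J}$ are not treated here.

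**Method.** The upper bounds come from a multilinear estimate for $\Delta_h$ (Lemma 4), combined with the classical local nondeterminism method for moments [15, 5]. The necessity proof in [4] uses a positivity property of the chaos expansion at $x=0$. We replace it by testing the local time against an almost orthogonal family of complex exponentials, whose real parts are chosen to prevent cancellation (Proposition 6).

Constants $c,C$ may change from line to line. They may depend on the field, the rectangles, $x,m,n,p$, but never on $h,\varepsilon,\eta,M$.

## 2. Reduction to two estimates

The following lemma uses standard facts about fractional powers of generators (cf. [10]). We include the proof.

**Lemma 3.** *Let $0<\beta<m$, let $n\ge2$ be even, and let $F\in L^n$ satisfy*
$$\|\Delta_hF\|_n\le Ch^{\beta/2}\quad(0<h\le1),\qquad \mathcal T_M(F)\ge cM^{-\beta}\quad(M\text{ large}).$$
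*Then (1) holds. If $n\ge4$, then (2) holds for $1<p\le n$.*

*Proof.* By monotonicity, the lower bound on $\mathcal T_M$ holds for all $M\ge1$. We have
$$\|\Delta_hF\|_2^2=\sum_k(1-e^{-h(1+k)})^{2m}\|\Pi_kF\|_2^2\ge(1-e^{-1})^{2m}\,\mathcal T_{1/h}(F).$$
Hence $\mathcal T_M(F)\asymp M^{-\beta}$ and $\|\Delta_hF\|_2\asymp h^{\beta/2}$. If $n\ge4$, Hölder's inequality $\|G\|_2^3\le\|G\|_1\|G\|_4^2$ gives $\|\Delta_hF\|_1\ge ch^{\beta/2}$. Thus $\|\Delta_hF\|_p\asymp h^{\beta/2}$ for every $p$ in question.

Let $0<\alpha<\beta$. The integral $G=\int_0^\infty h^{-1-\alpha/2}\Delta_hF\,dh$ converges in $L^n$, and
$$\Pi_kG=c_\alpha(1+k)^{\alpha/2}\Pi_kF,\qquad c_\alpha=\int_0^\infty h^{-1-\alpha/2}(1-e^{-h})^m\,dh\in(0,\infty).$$
So $F=c_\alpha^{-1}A^{-\alpha/2}G\in\mathbb D^{\alpha,p}$.

It remains to show that $F\notin\mathbb D^{\beta,p}$. Let $\gamma=\beta/(2m)\in(0,1)$ and $g(r)=r^{\gamma-1}\mathbf 1_{r>0}/\Gamma(\gamma)$. The operator
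$$(\mathrm{Id}-S_h)A^{-\gamma}=\int_0^\infty\big(g(r)-g(r-h)\big)S_r\,dr$$
has norm at most $2\int_0^hg=Ch^\gamma$ on $L^p$. Taking $m$-th powers, the operators $h^{-\beta/2}\Delta_hA^{-\beta/2}$ are uniformly bounded on $L^p$. As $h\to0$ they tend to $0$ on polynomials, which are dense, and hence on all of $L^p$. So $F\in\mathbb D^{\beta,p}$ would imply $\|\Delta_hF\|_p=o(h^{\beta/2})$, a contradiction. ∎

## 3. The upper estimate

Let $Y_1,\dots,Y_n$ be $\mathbb R^d$-valued vectors with entries in $\mathcal H$ and nonsingular joint covariance matrix $\Sigma$. Let $\kappa_i\in(0,1]$ be the largest number such that
$$\operatorname{Cov}(Y_i\mid Y_l,\ l\ne i)\ge\kappa_i^2\operatorname{Cov}(Y_i).$$

**Lemma 4.** *For Schwartz functions $f_1,\dots,f_n$ on $\mathbb R^d$ and $0<h\le1$,*
$$\Big|\mathbb E\prod_{i=1}^n\Delta_h[f_i(Y_i)]\Big|\le C(n,m,d)\,(\det\Sigma)^{-1/2}\prod_{i=1}^n\|f_i\|_{L^1}\min\{1,h/\kappa_i^2\}^m .$$

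*Proof.* Both sides are unchanged if $Y_i$ and $f_i$ are replaced by $B_iY_i$ and $f_i\circ B_i^{-1}$ with $B_i$ invertible. So assume that $\operatorname{Cov}(Y_i)=\mathrm{Id}$. On functions of $Y_i$, the operators $S_r$ and $A$ then act by
$$S_rf(y)=e^{-r}\,\mathbb Ef\big(e^{-r}y+\sqrt{1-e^{-2r}}\,G\big),\qquad Af=f-\sum_l\partial_l^2f+y\cdot\nabla f,$$
where $G$ is standard Gaussian in $\mathbb R^d$.

Put $m_i=m$ if $h\le\kappa_i^2$, and $m_i=0$ otherwise. Use $\mathrm{Id}-S_h=\int_0^hS_rA\,dr$ in the first case and the binomial formula in the second. This gives
$$\Delta_hf_i=\int_{[0,m]}S_rA^{m_i}f_i\;\mu_i(dr),$$
where $\mu_i$ is a signed measure of total variation at most $2^mh^{m_i}$. It therefore suffices to prove, for $r_1,\dots,r_n\in[0,m]$, that
$$\Big|\mathbb E\prod_i(S_{r_i}A^{m_i}f_i)(Y_i)\Big|\le C(\det\Sigma)^{-1/2}\prod_i\|f_i\|_{L^1}\kappa_i^{-2m_i}. \tag{3}$$

Let $R$ be block diagonal with blocks $e^{-r_i}\mathrm{Id}$, and put $V=R\Sigma R+\mathrm{Id}-R^2$. The expectation in (3) equals
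$$e^{-\sum r_i}\int_{\mathbb R^{nd}}\prod_i(A^{m_i}f_i)(y_i)\,\varphi_V(y)\,dy,\qquad \varphi_V(y)=(\det V)^{-1/2}\varphi(V^{-1/2}y),$$
where $\varphi$ is the standard Gaussian density.

Since $V\ge R\Sigma R$, we have $\det V\ge c\det\Sigma$ and $V^{-1}\le R^{-1}\Sigma^{-1}R^{-1}$. The $i$-th diagonal block of $\Sigma^{-1}$ is $\operatorname{Cov}(Y_i\mid Y_l,l\ne i)^{-1}$. Hence $|V^{-1/2}\mathbf e|\le e^m/\kappa_i$ for each coordinate vector $\mathbf e$ in block $i$. Also $\operatorname{tr}V=nd$, so $|y|\le\sqrt{nd}\,|V^{-1/2}y|$.

As $\varphi$ is a Schwartz function, the chain rule now gives, for multi-indices $\gamma_i$ and any $l\ge0$,
$$\sup_y\,(1+|y|)^l\,\big|\partial_{y_1}^{\gamma_1}\cdots\partial_{y_n}^{\gamma_n}\varphi_V(y)\big|\le C_{l,\gamma}(\det\Sigma)^{-1/2}\prod_i\kappa_i^{-|\gamma_i|}.$$
The formal adjoint of $A^{m_i}$ has order $2m_i$ and polynomial coefficients. Integration by parts and $\kappa_i\le1$ give (3). ∎

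Now let $Y$ be a continuous $\mathbb R^d$-valued field on a rectangle $U$, with entries in $\mathcal H$, and put
$$F_\eta=\int_Up_\eta(Y(u)-x)\,du .$$
For $(u^1,\dots,u^n)\in U^n$, let $\Sigma$ and $\kappa_i$ refer to the vectors $Y(u^i)$.

**Corollary 5.** *If $\int_{U^2}(\det\Sigma)^{-1/2}<\infty$, then $F_\eta$ converges in $L^2$ to a limit $F$. If moreover $n$ is even and $\int_{U^n}(\det\Sigma)^{-1/2}<\infty$, then $F\in L^n$ and, with $\varepsilon=\sqrt h\le1$,*
$$\|\Delta_hF\|_n^n\le C\int_{U^n}(\det\Sigma)^{-1/2}\prod_{i=1}^n\min\{1,\varepsilon/\kappa_i\}^{2m}. \tag{4}$$

*Proof.* The number $\mathbb E[F_\eta F_{\eta'}]$ is the integral over $U^2$ of the $N(0,\Sigma+\operatorname{diag}(\eta\,\mathrm{Id},\eta'\,\mathrm{Id}))$ density at $(x,x)$. This density is at most $(\det\Sigma)^{-1/2}$ and converges a.e. as $\eta,\eta'\to0$. By dominated convergence, $F_\eta$ is Cauchy in $L^2$.

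In the same way $\|F_\eta\|_n^n\le\int_{U^n}(\det\Sigma)^{-1/2}$. Fubini's theorem and Lemma 4 give (4) for $F_\eta$. Fatou's lemma along a subsequence completes the proof. ∎

## 4. The lower estimate

Keep $Y$, $U$ and $F_\eta$ as above. Equip $U$ with a metric $\varrho(u,v)=\max_j|u_j-v_j|^{K_j}$, where $K_j\in(0,1)$, and let $q=\sum_j1/K_j$.

**Proposition 6.** *Suppose there is a rectangle $U_0\subset U$ such that, for $u,v\in U_0$,*
$$\operatorname{Cov}Y(u)\ge c\,\mathrm{Id},\qquad \operatorname{Cov}(Y(u)-Y(v))\le C\Lambda(\varrho(u,v)),\qquad \operatorname{Cov}(Y(u)\mid Y(v))\ge c\Lambda(\varrho(u,v)).$$
*If $x\ne0$, suppose that the last inequality holds for all $u\in U_0$ and $v\in U$. If $F_\eta\to F$ in $L^2$, then*
$$\mathcal T_M(F)\ge cM^{-(q-D)/2}\quad\text{for all large }M .$$
*In particular $q>D$, because $\mathcal T_M(F)\to0$.*

*Proof.* Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\mathcal H$. Fix a rectangle $U_1$ in the interior of $U_0$. For small $\varepsilon>0$ take
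$$u\in U_1,\qquad \zeta\in\Xi:=\prod_{i=1}^d[\varepsilon^{-a_i},2\varepsilon^{-a_i}],\qquad g=\zeta\cdot Y(u)\in\mathcal H .$$
All constants below are independent of $\varepsilon,u,\zeta$.

**Step 1: geometry.** Let $\theta(r)=(\sum_ir^{2a_i})^{1/2}$. Then $\theta(r)\ge r$ and $\theta(0+)=0$. For $v\in U_0$ and $\xi\in\mathbb R^d$ put
$$w=w(v,\xi)=\xi\cdot Y(v)-g=(\xi-\zeta)\cdot Y(v)+\zeta\cdot(Y(v)-Y(u)).$$
We claim that
$$\|w\|\asymp|\xi-\zeta|+\theta(\varrho(u,v)/\varepsilon). \tag{5}$$
Since $\zeta^\top\Lambda(r)\zeta\asymp\theta(r/\varepsilon)^2$, the upper bound follows from the triangle inequality. For the lower bound, first
$$\|w\|^2\ge\operatorname{Var}(g\mid Y(v))\ge c\,\theta(\varrho(u,v)/\varepsilon)^2 .$$
Then $c|\xi-\zeta|\le\|w\|+C\theta(\varrho(u,v)/\varepsilon)\le C\|w\|$. This proves (5).

Define the measure $d\mu=\varepsilon^{-q}e^{-\|w\|^2/2}\,dv\,d\xi$ on $U_0\times\mathbb R^d$. A $\varrho$-ball of radius $r$ has volume proportional to $r^q$. So (5) gives
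$$\int(1+\|w\|^2)\,d\mu\le C_0,\qquad \mu(\|w\|\le r)\ge c(r)>0\quad\text{for each }r>0. \tag{6}$$

**Step 2: preventing cancellation.** Put
$$\chi=e^{-i(\xi-\zeta)\cdot x},\qquad \Phi(k)=\int\chi\,e^{i\langle k,w\rangle}\,d\mu\quad(k\in\mathcal H).$$
We claim that there are constants $R,c_1>0$ such that
$$|\Phi(k)|\ge c_1\quad\text{for some }k=k(\varepsilon,u,\zeta)\text{ with }\|k\|\le R. \tag{7}$$
If $x=0$, take $k=0$ and use (6).

In general, by (5) there is $r_0>0$ such that $\operatorname{Re}\chi\ge1/2$ on $\{\|w\|\le2r_0\}$. For a large enough constant $\lambda$,
$$\operatorname{Re}\int\chi\,e^{-\lambda^2\|w\|^2/2}\,d\mu\ge\tfrac12c(r_0)e^{-\lambda^2r_0^2/2}-C_0e^{-2\lambda^2r_0^2}=:4c_1>0 .$$
By (6), choose a constant $B$ with $\mu(\|w\|>B)\le c_1$. Choose $\delta>0$ with $C_0\lambda^2\delta^2/2\le c_1$.

On $\{\|w\|\le B\}$ we have $|\xi-\zeta|\le CB$ and $\varrho(u,v)\le CB\varepsilon$. In particular $|\xi_i|\le C_B\varepsilon^{-a_i}$ there. Two points of this set therefore satisfy
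$$\|w(v,\xi)-w(v',\xi')\|\le C|\xi-\xi'|+C_B\,\theta(\varrho(v,v')/\varepsilon).$$
It follows that the vectors $w$ with $\|w\|\le B$ can be covered by $n_0$ balls of radius $\delta$ in $\mathcal H$, where $n_0$ is independent of $\varepsilon,u,\zeta$.

Let $E$ be the span of the centers of these balls, and let $\pi$ be the orthogonal projection onto $E$. On $\{\|w\|\le B\}$ we have $\|w-\pi w\|\le\delta$, and so
$$0\le e^{-\lambda^2\|\pi w\|^2/2}-e^{-\lambda^2\|w\|^2/2}\le\lambda^2\delta^2/2 .$$
Let $\gamma_E$ be the centered Gaussian measure on $E$ with covariance $\lambda^2\,\mathrm{Id}$. Then
$$\Big|\int_E\Phi\,d\gamma_E\Big|=\Big|\int\chi\,e^{-\lambda^2\|\pi w\|^2/2}\,d\mu\Big|\ge2c_1 .$$
Finally, $|\Phi|\le C_0$ and $\gamma_E(\|k\|>R)\le\lambda^2n_0/R^2$. Taking $R^2=C_0\lambda^2n_0/c_1$ proves (7).

**Step 3: one test function.** With $k$ as in (7), let
$$\psi=\psi_{u,\zeta}=\exp\big(k-\tfrac12\|k\|^2-ig\big).$$
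Then $\|\psi\|_2\le e^{R^2/2}$ and $\mathbb E[e^{i\xi\cdot Y(v)}\psi]=e^{i\langle k,w\rangle-\|w\|^2/2}$. Fourier inversion of $p_\eta$ and dominated convergence give
$$\lim_{\eta\to0}\int_{U_0}\mathbb E[p_\eta(Y(v)-x)\,\psi]\,dv=(2\pi)^{-d}e^{-i\zeta\cdot x}\varepsilon^q\,\Phi(k).$$

If $x=0$, then $k=0$, the Fourier integrand is positive for every $v\in U$, and the contribution of $U\setminus U_0$ is nonnegative.

If $x\ne0$ and $v\in U\setminus U_0$, then $\varrho(u,v)\ge c$, so $\operatorname{Var}(g\mid Y(v))\ge c\varepsilon^{-2}$. Gaussian conditioning gives
$$\big|\mathbb E[\psi\mid Y(v)]\big|=e^{-\operatorname{Var}(g\mid Y(v))/2}\;\mathbb E\big[|\psi|\,\big|\,Y(v)\big].$$
As $p_\eta\ge0$, the contribution of $U\setminus U_0$ has modulus at most $e^{-c/\varepsilon^2}\,\mathbb E[F_\eta|\psi|]\le Ce^{-c/\varepsilon^2}\|F_\eta\|_2$.

In both cases, for all small $\varepsilon$,
$$|\mathbb E[F\psi]|\ge c\,\varepsilon^q. \tag{8}$$

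**Step 4: removing the low chaoses.** Since some $a_i$ equals $1$, we have $\|g\|^2\ge c_2\varepsilon^{-2}$ for a constant $c_2>0$. Given a large $M$, define $\varepsilon$ by $c_2\varepsilon^{-2}=4M$. The chaos expansion of an exponential gives
$$\|\Pi_l\psi\|_2^2=e^{-\|g\|^2}\,\frac{(\|k\|^2+\|g\|^2)^l}{l!}.$$
Therefore
$$\sum_{l<M}\|\Pi_l\psi\|_2^2\le2^M\sum_{l\ge0}2^{-l}\|\Pi_l\psi\|_2^2=2^Me^{(\|k\|^2-\|g\|^2)/2}\le Ce^{-M}.$$
So, for large $M$, (8) also holds with $F$ replaced by $G=\sum_{l\ge M}\Pi_lF$ and a smaller $c$.

**Step 5: almost orthogonality.** Let $u$ range over a maximal $\varepsilon$-separated subset of $(U_1,\varrho)$, and $\zeta$ over $\Xi\cap\mathbb Z^d$. This gives at least $c\varepsilon^{-q-D}$ test functions. By (5),
$$\big|\mathbb E[\psi_{u,\zeta}\overline{\psi_{u',\zeta'}}]\big|=e^{\langle k,k'\rangle-\|g-g'\|^2/2}\le e^{R^2}\exp\Big(-c|\zeta-\zeta'|^2-c\,\frac{\varrho(u,u')^2}{\varepsilon^2}\Big).$$
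The Gram matrix of the family thus has bounded absolute row sums, and hence bounded operator norm. Consequently
$$\mathcal T_M(F)=\|G\|_2^2\ge c\sum_{u,\zeta}|\mathbb E[G\psi_{u,\zeta}]|^2\ge c\,\varepsilon^{-q-D}\varepsilon^{2q}\ge cM^{-(q-D)/2}.\qquad∎$$

## 5. Proof of Theorem 1

From now on $\varepsilon=\sqrt h\le1$, and
$$b=m/N>Q,\qquad \omega(r)=\min\{1,\varepsilon/r\}^b .$$

**Lower bound and necessity.** Take $Y=X$, $U=T$, $\varrho=\rho$, and a rectangle $U_0\subset T\cap(0,\infty)^N$. For $t\in U_0$ and $s\in T$ we have $\tau(t,\emptyset)\ge c$ and $\tau(t,\{s\})\ge c\rho(s,t)$. So Proposition 6 applies for every $x$. If $L(x)$ exists, then $Q>D$ and $\mathcal T_M(L(x))\ge cM^{-\beta}$ for large $M$.

**Existence and upper bound.** Assume $Q>D$ and (LND$_{n-1}$) for an even $n\ge2$. For $t^1,\dots,t^n\in T$ let
$$P_i^-=\{t^l:l<i\},\qquad P_i^+=\{t^l:l>i\},\qquad \delta_{ij}^\pm=\delta_j(t^i,P_i^\pm).$$
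The weights $1/(H_jQ)$ sum to $1$, so $\tau(t,P)\ge\prod_j\delta_j(t,P)^{1/Q}$. Successive conditioning gives
$$(\det\Sigma)^{-1/2}\le C\prod_i\tau(t^i,P_i^-)^{-D}\le C\prod_{i,j}(\delta_{ij}^-)^{-D/Q}. \tag{9}$$

The number $\delta_{ij}^-$ is the distance from $t^i_j$ to a set of at most $n$ points determined by $t^1,\dots,t^{i-1}$. Since $D<Q$ and $bH_j>1$, integration over the $j$-th side of $T$ gives
$$\int(\delta_{ij}^-)^{-D/Q}\,dt^i_j\le C, \tag{10}$$
$$\int(\delta_{ij}^-)^{-D/Q}\,\omega\big((\delta_{ij}^-)^{H_j}\big)\,dt^i_j\le2n\int_0^\infty r^{-D/Q}\omega(r^{H_j})\,dr=C\varepsilon^{(1-D/Q)/H_j}. \tag{11}$$
Integrating (9) in the order $t^n,\dots,t^1$ and using (10) shows that $\int_{T^n}(\det\Sigma)^{-1/2}<\infty$. The same holds with $2$ in place of $n$. By Corollary 5, $L(x)$ exists and lies in $L^n$.

We have $\operatorname{Cov}X(t)\le C\,\mathrm{Id}$, and $\Lambda(r)\ge cr^2\,\mathrm{Id}$ for bounded $r$. Hence $\kappa_i\ge c\,\tau(t^i,P_i^-\cup P_i^+)$. Since $\delta_j(t^i,P_i^-\cup P_i^+)=\min\{\delta_{ij}^-,\delta_{ij}^+\}$ and $2m\ge Nb$,
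$$\prod_i\min\{1,\varepsilon/\kappa_i\}^{2m}\le C\prod_{i,j}\Big[\omega\big((\delta_{ij}^-)^{H_j}\big)+\omega\big((\delta_{ij}^+)^{H_j}\big)\Big].$$

Insert this in (4) and expand the product. Each term assigns a sign to every pair $(i,j)$. Give $(i,j)$ the weight $1/H_j$. The total weight is $nQ$, so one of the two signs carries weight at least $nQ/2$. Reversing the order of $t^1,\dots,t^n$ exchanges the signs and preserves $\det\Sigma$, so we may assume it is the minus sign.

Bound the factors with a plus sign by $1$, apply (9), and integrate in the order $t^n,\dots,t^1$ using (10) and (11). The term is at most $C\varepsilon^{(1-D/Q)nQ/2}=C\varepsilon^{n\beta}$. Thus
$$\|\Delta_hL(x)\|_n\le Ch^{\beta/2}.$$
Lemma 3 gives (a) when $n=2$, and (b) when $n\ge4$. ∎

## 6. Proof of Theorem 2

Take $U=I\times J$ and $x=0$. For $u=(s,t)$ put $Y(u)=X(s)-X(t)$ and $\sigma(u)=\rho(s,t)$.

### 6.1 Conditional covariances

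Let $\#P\le2$. Conditioning additionally on $X(s)$, or on $X(t)$, and using (LND$_3$) gives
$$\operatorname{Cov}(Y(u)\mid X(z),z\in P)\ge c\Lambda(\Theta(u,P)), \tag{12}$$
where
$$\Theta(u,P)=\max\{\tau(t,P\cup\{s\}),\tau(s,P\cup\{t\})\}=\max_j\Big(\min\big\{|s_j-t_j|,\ \max\{\delta_j(s,P),\delta_j(t,P)\}\big\}\Big)^{H_j}.$$
We have $\Theta(u,P)\le\sigma(u)$. Equality holds for $P=\emptyset$, because $\max\{s_j,t_j\}\ge|s_j-t_j|$. Together with (Inc), this gives
$$c\Lambda(\sigma(u))\le\operatorname{Cov}Y(u)\le C\Lambda(\sigma(u)). \tag{13}$$

Writing $|\cdot|$ for Lebesgue measure, we also have
$$\big|\{(y,z)\in I_j\times J_j:|y-z|\le r\}\big|\le Cr^{\nu_j}. \tag{14}$$
If $I_j\cap J_j\ne\emptyset$, a matching lower bound holds for small $r$. Hence, if $I\cap J\ne\emptyset$, then $\int_U\sigma^{-D}<\infty$ if and only if $D<Q'$. If $I\cap J=\emptyset$, then $\sigma\ge c$ on $U$.

### 6.2 Lower bound and necessity

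Suppose that $L_S(I,J)$ exists. By monotone convergence and (13),
$$\mathbb EL_S(I,J)=(2\pi)^{-d/2}\int_U(\det\operatorname{Cov}Y(u))^{-1/2}\,du\ge c\int_U\sigma^{-D}.$$
So $D<Q'$ if $I\cap J\ne\emptyset$.

Choose rectangles $I_0\subset I$ and $J_0\subset J$ whose $j$-th sides are disjoint from each other and from $\{0\}$, for every $j$. Let $U_0=I_0\times J_0$. For $u=(s,t)$ and $u'=(s',t')$ let $\varrho(u,u')=\max\{\rho(s,s'),\rho(t,t')\}$, so that $q=2Q$.

On $U_0$ we have $\sigma\ge c$ and $\Theta(u,\{s',t'\})\ge c\varrho(u,u')$. By (12), (13) and (Inc), Proposition 6 applies. It gives $D<2Q$ and $\mathcal T_M(L_S(I,J))\ge cM^{-\beta}$ for large $M$.

### 6.3 Existence and part (a)

Assume $D<Q_{I,J}$. Write $\sigma=\sigma(u)$ and $\sigma'=\sigma(u')$. When both are positive, define
$$\gamma(u,u')=\max\Big\{\frac{\Theta(u,\{s',t'\})}{\sigma},\ \frac{\Theta(u',\{s,t\})}{\sigma'}\Big\}\in[0,1].$$
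Suppose by symmetry that the first entry is the larger. By (12) and (13),
$$\operatorname{Cov}(Y(u)\mid Y(u'))\ge c\Lambda(\gamma\sigma)\ge c\gamma^2\operatorname{Cov}Y(u).$$
So, when $\gamma>0$, the pair $Y(u),Y(u')$ satisfies
$$(\det\Sigma)^{-1/2}\le C(\gamma\sigma\sigma')^{-D},\qquad \max\{\kappa_1,\kappa_2\}\ge c\gamma. \tag{15}$$

The key point is the following volume bound, for $r\le1$ and bounded $\ell,\ell'$:
$$\big|\{(u,u'):\sigma\le\ell,\ \sigma'\le\ell',\ \gamma\le r\}\big|\le C\,r^{2Q}(\ell\ell')^{Q'}. \tag{16}$$
To prove it, fix $j$ and put $r_j=r^{1/H_j}$, $\ell_j=\ell^{1/H_j}$, $\ell_j'=\ell'^{\,1/H_j}$. On the set in (16) we have $\Theta(u,\{s',t'\})\le r\ell$ and $\Theta(u',\{s,t\})\le r\ell'$. So the quadruple $(s_j,t_j,s_j',t_j')$ satisfies one of the following:

1. $|s_j-t_j|\le r_j\ell_j$ and $|s'_j-t'_j|\le r_j\ell'_j$;
2. both $s_j$ and $t_j$ are within $r_j\ell_j$ of $\{0,s_j',t_j'\}$, and $|s_j'-t_j'|\le\ell_j'$;
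3. the same as 2, with primed and unprimed quantities exchanged.

By (14), the first set of quadruples has measure at most $C(r_j^2\ell_j\ell_j')^{\nu_j}$, and the second at most $C(r_j\ell_j)^2(\ell_j')^{\nu_j}$. Since $1\le\nu_j\le2$, all three have measure at most $Cr_j^2(\ell_j\ell_j')^{\nu_j}$. Multiplying over $j$ gives (16). In particular $\gamma>0$ a.e.

Now decompose $\sigma,\sigma',\gamma$ dyadically. By (15) and (16),
$$\int_{U^2}(\det\Sigma)^{-1/2}\le C\Big(\sum_\ell\ell^{Q'-D}\Big)^2\sum_{r\le1}r^{2Q-D}.$$
Here $\ell$ and $r$ are powers of $2$, and $\ell$ ranges over the sizes attained by $\sigma$. The sum over $\ell$ converges if $I\cap J\ne\emptyset$, and has finitely many terms otherwise. The sum over $r$ converges because $D<2Q$.

So $L_S(I,J)$ exists by Corollary 5. Applying the same decomposition to (4),
$$\|\Delta_hL_S(I,J)\|_2^2\le C\sum_{r\le1}r^{2Q-D}\min\{1,\varepsilon/r\}^{2m}\le C\varepsilon^{2Q-D}=Ch^\beta .$$
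Lemma 3 and Section 6.2 prove (a).

### 6.4 Part (b)

Assume (SLND$_{2n-1}$) and let $\#P\le2n-2$. The argument for (12) now gives the same bound with $\Theta$ replaced by
$$\Theta^*(u,P)=\min\big\{\sigma(u),\ \max\{\tau^*(s,P),\tau^*(t,P)\}\big\}.$$
Put $\omega_P(s)=\omega(\tau^*(s,P))$. We claim that, uniformly in $P$, for $\iota,\iota'\in\{0,1\}$,
$$\int_{I\times J}\Theta^*(u,P)^{-D}\,\omega_P(s)^{\iota}\,\omega_P(t)^{\iota'}\,ds\,dt\le C\varepsilon^{(\iota+\iota')\beta}. \tag{17}$$

We have $|\{s:\tau^*(s,P)\le r\}|\le Cr^Q$ and $b>Q$. So for each fixed $0\le\lambda<Q$,
$$\int_T\tau^*(s,P)^{-\lambda}\,ds\le C,\qquad \int_T\tau^*(s,P)^{-\lambda}\,\omega_P(s)\,ds\le C\varepsilon^{Q-\lambda}. \tag{18}$$
Next,
$$\Theta^*(u,P)^{-D}\le\sigma(u)^{-D}+\tau^*(s,P)^{-D/2}\,\tau^*(t,P)^{-D/2}.$$
The second summand satisfies the bound (17), by (18) with $\lambda=D/2$. So does the first if $\iota=\iota'=0$, since $\int_U\sigma^{-D}<\infty$. It also does if $I\cap J=\emptyset$, by (18) with $\lambda=0$.

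It remains to treat the first summand when $I\cap J\ne\emptyset$ and, by symmetry, $\iota=1$. We split the domain in two.

*The region $\sigma>\varepsilon$.* If $\iota'=1$, the integral is at most $C\varepsilon^{-D}\varepsilon^{2Q}=C\varepsilon^{2\beta}$. If $\iota'=0$, use $\sigma^{-D}\le\varepsilon^{-D/2}\sigma^{-D/2}$ and $\int_J\rho(s,t)^{-D/2}dt\le C$. This gives the bound $C\varepsilon^{Q-D/2}=C\varepsilon^\beta$.

*The region $\sigma\le\varepsilon$.* Here we use
$$\big|\{(s,t)\in I\times J:\tau^*(s,P)\le r,\ \sigma\le\ell\}\big|\le Cr^{2Q-Q'}\ell^{Q'}.$$
Indeed, fix $z\in P\cup\{0\}$ and require $\rho(s,z)\le r$. A coordinate with $\nu_j=1$ contributes at most $C(r\ell)^{1/H_j}$, and one with $\nu_j=2$ at most $C\ell^{2/H_j}$. Sum over $r=\varepsilon,2\varepsilon,4\varepsilon,\dots$ and $\ell=\varepsilon,\varepsilon/2,\dots$. Since $b>Q\ge2Q-Q'$ and $Q'>D$, the integral is at most
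$$C\sum_r(\varepsilon/r)^b\,r^{2Q-Q'}\sum_\ell\ell^{Q'-D}\le C\varepsilon^{2\beta}.$$
This proves (17).

Now take $u^i=(s^i,t^i)$ for $1\le i\le n$. Let $P_i^-=\{s^l,t^l:l<i\}$, $P_i^+=\{s^l,t^l:l>i\}$ and $P_i=P_i^-\cup P_i^+$. Successive conditioning gives
$$(\det\Sigma)^{-1/2}\le C\prod_i\Theta^*(u^i,P_i^-)^{-D},$$
which is integrable by (17). By (13) and the boundedness of $\sigma$ and $\tau^*$,
$$\kappa_i\ge c\,\frac{\Theta^*(u^i,P_i)}{\sigma(u^i)}\ge c\max\{\tau^*(s^i,P_i),\tau^*(t^i,P_i)\}.$$
Since $m\ge b$, it follows that
$$\min\{1,\varepsilon/\kappa_i\}^{2m}\le C\big[\omega_{P_i^-}(s^i)+\omega_{P_i^+}(s^i)\big]\big[\omega_{P_i^-}(t^i)+\omega_{P_i^+}(t^i)\big].$$

Insert this in (4) and expand. Each term has $2n$ factors $\omega$, at least $n$ of which have the same sign. After reversing the order of the $u^i$ if necessary, that sign is minus. Bound the other factors by $1$ and integrate in the order $u^n,\dots,u^1$ using (17). We obtain
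$$\|\Delta_hL_S(I,J)\|_n^n\le C\varepsilon^{n\beta}.$$
Lemma 3 completes the proof. ∎

## 7. Two remarks on the hypotheses

**Theorem 1(b) needs more than two-point conditions.** Let $N=d=1$. By Assouad's embedding theorem [2], there are $K$ and $\phi:[0,1]\to\mathbb R^{K-1}$ with $|\phi(s)-\phi(t)|\asymp|s-t|^H$. Let $W$ be standard Gaussian in $\mathbb R^K$ and put $X(t)=(1,\phi(t))\cdot W$. Then (Inc) and (LND$_1$) hold. But $L(0)$ is a nonzero function of $W$ that is homogeneous of degree $-1$, so it is not in $L^p$ for $p\ge K$.

**Relation to Theorem 3.3 of [4].** For disjoint rectangles that are separated only in a proper subset $S$ of the coordinates, that theorem states different thresholds under an extra hypothesis (C4). There is no conflict with Theorem 2, because in this case (C4) is incompatible with (C1) and (C3). Take $s_j'=s_j$ and $t_j'=t_j$ for $j\in S$, and $s_j=t_j$ for $j\notin S$. Then (C4) forces $\operatorname{Cov}(Y(u)\mid Y(u'))=0$. For generic values of the remaining coordinates of $u'$, however, $\gamma(u,u')>0$, and so $\Sigma$ is nonsingular by (15).

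## References

1. H. Airault, J. Ren, X. Zhang, Smoothness of local times of semimartingales, *C. R. Acad. Sci. Paris Sér. I* 330 (2000).
2. P. Assouad, Plongements lipschitziens dans $\mathbb R^n$, *Bull. Soc. Math. France* 111 (1983).
3. W. Bock, M. Grothaus, Characterization of the (fractional) Malliavin–Watanabe–Sobolev spaces $\mathcal D^{\alpha,2}$ via the Bargmann–Segal norm, arXiv:2603.04594 (2026).
4. Z. Chen, D. Wu, Y. Xiao, Smoothness of local times and self-intersection local times of Gaussian random fields, *Front. Math. China* 10 (2015); arXiv:1504.04776.
5. J. Cuzick, J. DuPreez, Joint continuity of Gaussian local times, *Ann. Probab.* 10 (1982).
6. M. Eddahbi, R. Lacayo, J. L. Solé, J. Vives, C. A. Tudor, Regularity of the local time for the $d$-dimensional fractional Brownian motion with $N$-parameters, *Stoch. Anal. Appl.* 23 (2005).
7. Y. Hu, Self-intersection local time of fractional Brownian motions—via chaos expansion, *J. Math. Kyoto Univ.* 41 (2001).
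8. Y. Hu, D. Nualart, Regularity of renormalized self-intersection local time for fractional Brownian motion, *Commun. Inf. Syst.* 7 (2007).
9. P. Imkeller, F. Weisz, Critical dimensions for the existence of self-intersection local times of the $N$-parameter Brownian motion in $\mathbb R^d$, *J. Theoret. Probab.* 12 (1999).
10. H. Komatsu, Fractional powers of operators, II. Interpolation spaces, *Pacific J. Math.* 21 (1967).
11. C. Y. Lee, Y. Xiao, Local times of anisotropic Gaussian random fields and stochastic heat equation, arXiv:2308.13732 (2023).
12. J. Liu, J. Ren, Regularities of local times of two-parameter martingales, *J. Math. Kyoto Univ.* 44 (2004).
13. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
14. D. Nualart, J. Vives, Smoothness of Brownian local times and related functionals, *Potential Anal.* 1 (1992).
15. L. D. Pitt, Local times for Gaussian vector fields, *Indiana Univ. Math. J.* 27 (1978).
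16. S. Watanabe, Fractional order Sobolev spaces on Wiener space, *Probab. Theory Related Fields* 95 (1993).
17. D. Wu, Y. Xiao, Geometric properties of fractional Brownian sheets, *J. Fourier Anal. Appl.* 13 (2007).
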